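\documentclass[oneside]{amsbook}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{thm}{Theorem}[chapter]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fct}[thm]{Fact}
\newtheorem{question}[thm]{Question}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{section}{chapter}

\newcommand{\ZF}{\textup{ZF}}
\newcommand{\ZFC}{\textup{ZFC}}
\newcommand{\DC}{\textup{DC}}
\newcommand{\Col}{\operatorname{Col}}
\newcommand{\Hull}{\operatorname{Hull}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\Code}{\operatorname{Code}}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\bS}{\mathbf{\Sigma}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Measure Without Baire at Every Projective Level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
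For each $n\geq 2$ we construct, from one inaccessible cardinal, a model in which all projective sets are Lebesgue measurable, all $\bS^1_n$ sets have the Baire property, and some $\Delta^1_{n+1}$ set does not. The hypothesis is optimal. The case $n=2$ removes the Mahlo cardinal from a theorem of Friedman and Schrittesser and answers their question about its consistency strength.
\end{abstract}

\maketitle

\chapter{Introduction}

Starting from a Mahlo cardinal, Friedman and Schrittesser \cite{FS} built a model in which every projective set is Lebesgue measurable while a $\Delta^1_3$ set lacks the Baire property. We show that an inaccessible cardinal is enough, and that the first failure of the Baire property can be placed at any projective level from the third on.

\begin{thm}\label{t.main}
Let $n\geq2$. If $\ZFC$ with an inaccessible cardinal is consistent, then so is $\ZFC$ with the following statements:
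\begin{itemize}
\item All sets of reals definable from an $\omega$-sequence of ordinals, and hence all projective sets, are Lebesgue measurable.
\item All $\bS^1_n$ sets have the Baire property.
\item Some lightface $\Delta^1_{n+1}$ set does not have the Baire property.
\end{itemize}
\end{thm}

By a theorem of Shelah \cite{Sh84}, measurability of the $\bS^1_3$ sets makes $\omega_1$ inaccessible in $L$. So each of these theories is \emph{equiconsistent} with an inaccessible. Theorem~\ref{t.main2} below is a finer version which also prescribes the level at which measurability fails.

Chapter~\ref{c.overview} outlines the proof. The argument uses no result of \cite{FS}, and the coding it needs is developed from scratch in Chapter~\ref{c.coding}.

\section{Earlier Work on the Problem}

In Solovay's model \cite{So} all projective sets are measurable and have the Baire property. Shelah \cite{Sh84} obtained the Baire property for all projective sets without an inaccessible, and hence without measurability. In the other direction, measurability of the $\bS^1_2$ sets implies that they have the Baire property \cite{Ba,RS}. This is why Theorem~\ref{t.main} starts at $n=2$.

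From an inaccessible, Shelah \cite{Sh85} constructed a model of $\ZF+\DC$ in which every set is measurable and some set lacks the Baire property. That construction does not provide a projective counterexample. Measure was separated from category for $\mathbf\Delta^1_3$ sets in \cite{JS} and for $\mathbf\Delta^1_4$ sets in \cite{BW}. Separations involving other tree forcings are found in \cite{FFK,La}.

The closest result is the main theorem of \cite{FS}, which is the case $n=2$ of Theorem~\ref{t.main} with a Mahlo cardinal as hypothesis. Section~1.2 of that memoir asks for the exact consistency strength. It also conjectures that the first failures of the usual regularity properties can be placed at arbitrary projective levels, subject to the known implications, using at most a Mahlo cardinal.

For a simultaneous failure of measure and category, there are models in which the $\bS^1_n$ sets have both properties and the reals have a $\Delta^1_{n+1}$ well-order. They are due to Friedman \cite{Fr00} for $n=3,4$. For all $n\geq3$ they were obtained by Hoffelner and M\"uller \cite{HM} and by Hoffelner \cite{Ho}, over the canonical model with $n-2$ Woodin cardinals.

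We prove the following. The tree properties are recalled in Section~\ref{s.reg}.

\begin{thm}\label{t.main2}
Let $2\leq n\leq m\leq\infty$, with $n$ finite. If $\ZFC$ with an inaccessible cardinal is consistent, then so is $\ZFC$ with the following statements:
\begin{enumerate}
\item All $\bS^1_n$ sets have the Baire property and are Miller, Laver and Mathias measurable. Some $\Delta^1_{n+1}$ set has none of these four properties.
\item If $m<\infty$, all $\bS^1_m$ sets are Lebesgue, Sacks and Silver measurable, and some $\Delta^1_{m+1}$ set has none of these three properties.
\item If $m=\infty$, all sets of reals definable from an $\omega$-sequence of ordinals are Lebesgue, Sacks and Silver measurable.
\end{enumerate}
\end{thm}

This confirms a two-parameter family of instances of the conjecture, for all seven tree forcings listed in \cite{FS}. For $m=\infty$ the proof also gives a model of $\ZF+\DC$ which satisfies (1) and in which every set of reals is measurable.

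Several ideas in the proof are borrowed. The coding is a form of Jensen coding \cite{BJW} with David's trick \cite{Da}, and its limit step adapts Friedman's coding delays \cite{Fr97,Fr00}. Generic coding areas come from \cite{FS}. The use of unbounded reals to protect an irregular set during amalgamation over a random real goes back to Shelah \cite{Sh85}; see also \cite{JR}. Amalgamating mutually generic copies of conditions is in the spirit of the balanced forcing of Larson and Zapletal \cite{LZ}. The quantifiers which raise the complexity are modeled on Marker's extensions \cite{Ma}.

\section{What Is Left Open?}

Theorem~\ref{t.main2} covers every pair of levels $n,m\geq 2$ in which measure lasts at least as long as category. We have not been able to treat the opposite order, so the full conjecture of \cite{FS} is not settled here.

\begin{question}
Let $2\leq m<n$. Is it consistent, relative to an inaccessible, that all $\bS^1_n$ sets have the Baire property, all $\bS^1_m$ sets are measurable, and some $\Delta^1_{m+1}$ set is not measurable?
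\end{question}

\chapter{Notation and Preliminaries}

\section{Constructibility}

Cardinals are infinite, limit cardinals are uncountable, and \emph{inaccessible} means regular limit cardinal. In $L[x]$, for a real $x$, this is the usual notion. Throughout, $\kappa$ is the least inaccessible of $L$.

$\ZF^-$ is $\ZF$ without Power Set and with Collection. An ordinal $\beta$ is \emph{adequate} if $L_\beta\models\ZF^-$. It is \emph{suitable} if moreover $L_\beta$ has a least inaccessible $\kappa_\beta$ and a cardinal above $\kappa_\beta$. We write $a_\nu$ for the $\nu$-th set in the order $<_L$; adequate levels compute this enumeration correctly. $\Hull^\gamma(X)$ is the set of elements definable in $L_\gamma$ from parameters in $X$.

We use condensation freely. In particular, if $\alpha\leq\beta\leq\tau$, where $\beta,\tau$ are adequate and $\alpha$ is a cardinal of $L_\tau$, then $L_\beta$ and $L_\tau$ have the same bounded subsets of $\alpha$ and the same cardinals below $\alpha$. Recall also that if $N$ is a transitive model of $\ZF^-$ of height $\beta$ and $x\in N$ is a set of ordinals, then $L_\beta[x]\models\ZF^-$.

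\begin{lem}[$V=L$]\label{l.hull}
Let $\alpha$ be a cardinal, let $\gamma>\alpha^+$ be regular, and let $\alpha\subseteq H\prec L_\gamma$. If $H$ meets $[\alpha,\kappa)$, then $\alpha\in H$ and $H\cap L_{\alpha^+}$ is transitive.
\end{lem}

\begin{proof}
Let $\bar\alpha$ be the least ordinal in $H\setminus\alpha$, and suppose $\bar\alpha>\alpha$. If $\operatorname{cf}(\bar\alpha)<\bar\alpha$, then $\operatorname{cf}(\bar\alpha)<\alpha$, so $H\cap\bar\alpha=\alpha$ is cofinal in $\bar\alpha$, which is absurd. If $\bar\alpha=\nu^+$, then $\nu<\alpha$ and so $\bar\alpha\leq\alpha$. Thus $\bar\alpha$ is inaccessible, contradicting $\bar\alpha<\kappa$. Hence $\alpha\in H$. Each nonempty $x\in H\cap L_{\alpha^+}$ is now the image of $\alpha$ under a map in $H$, so $x\subseteq H$.
\end{proof}

\section{Forcing}

A forcing is \emph{small} if it has size less than $\kappa$. A real is \emph{small over $M$} if it lies in a small generic extension of $M$. It is \emph{unbounded over $M$} if no real of $M$ dominates it. We use the following standard facts about transitive models of $\ZFC$; see \cite{So} and \cite[Chapters 15 and 26]{Je}.

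\begin{fct}\label{f.forcing}\
\begin{enumerate}[(a)]
\item Let $H$ be $R$-generic over $M$ and let $x\in M[H]$ be a set of ordinals. Then $H$ is generic over $M[x]$ for a suborder of $R$. Every generic $H'$ for this suborder generates an $R$-generic filter over $M$ with $x\in M[H']$.
\item If $|R|\leq\lambda$, then $R\times\Col(\omega,\lambda)$ is equivalent to $\Col(\omega,\lambda)$.
\item A $\Col(\omega,\theta)$-extension of $L$ is a $\Col(\omega,\theta)$-extension of each submodel which is generic over $L$ for a forcing of size less than $\theta$.
\item Let $M\subseteq M_1$ and let $H$ be generic over $M_1$ for a forcing in $M$. Every set of ordinals in $M[H]\cap M_1$ is in $M$. Every real of $M[H]$ which is unbounded over $M$ is unbounded over $M_1$.
\item Let $\kappa$ be regular in $M$. In a small extension of $M$, every club in $\kappa$ contains a club from $M$, and every $C\in2^\kappa$ whose proper initial segments are in $M$ is in $M$.
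\end{enumerate}
\end{fct}

For the last part of (d), suppose that $q$ forces over $M_1$ that $\dot x\leq f$ everywhere. Then each $\dot x(k)$ has finitely many possible values below $q$, and this gives a bound in $M$.

\section{Regularity Properties}\label{s.reg}

Reals are elements of $\omega^\omega$, with the product measure that gives $k$ the weight $2^{-k-1}$. Let $\mathbb T$ be Sacks, Silver, Miller, Laver or Mathias forcing, presented by trees. A set $X$ is \emph{$\mathbb T$-measurable} if every $T\in\mathbb T$ has a subtree $S\in\mathbb T$ with $[S]\subseteq X$ or $[S]\cap X=\emptyset$. Random, Sacks and Silver forcing add no unbounded reals.

\begin{fct}[$\ZF+\DC$]\label{f.reg}
Let $M$ be an inner model of $\ZFC$ with $\mathcal P(\mathcal P(\omega))^M$ countable.
\begin{enumerate}[(a)]
\item Let $\psi$ have parameters in $M$. If $y\in X\Leftrightarrow M[y]\models\psi(y)$ for all $y$ random over $M$, then $X$ is measurable. The same holds for Cohen reals and the Baire property.
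\item If $T\in\mathbb T^M$, there is $S\subseteq T$ in $\mathbb T$ such that every branch of $S$ is the real added by an $M$-generic filter on $\mathbb T^M$ containing $T$.
\end{enumerate}
\end{fct}

Part (a) is Solovay's lemma \cite{So}. Part (b) is the usual fusion through the countably many dense sets of $M$; for Mathias forcing see \cite{Mat}.

\chapter{Overview of the Proof}\label{c.overview}

\section{One Coding Forcing, Defined in $L$}

We never iterate Jensen coding. All coding is done by a product $P\in L$ of $\kappa$ many \emph{blocks}. A block adds a function $C\in 2^\kappa$, its \emph{area}, which determines sets $S(C,i)\subseteq\kappa$ for $i<\omega$. It also adds $\omega$ many \emph{strands}. The $i$-th strand is a bounded subset of $\kappa$ which codes a club disjoint from $S(C,i)$.

To code a real $t\in2^\omega$ we keep the strands with index in $\hat t=\{2k+t(k):k<\omega\}$ and discard the others. The forcing itself therefore does not depend on $t$. David's trick makes ``$t$ is coded'' a $\Sigma^1_3$ statement. The absence of inaccessibles below $\kappa$ keeps the coding short, through Lemma~\ref{l.hull}.

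\section{Doing Without the Mahlo Cardinal}

In \cite{FS} the Mahlo cardinal prevents new reals from appearing at the last stage of an iteration of length $\kappa$. Our construction has no last stage. We force with \emph{states}, which are models $L[x]$ carrying some labels, and take $L(\R^*)$, where $\R^*$ collects the reals of the states in the generic filter. Mutually generic extensions of a state can be amalgamated. It follows that $L(\R^*)$ has no further reals. The same amalgamation, carried out over a random real, gives measurability.

\section{Reaching Higher Levels}

Membership in the irregular set is expressed by $n-2$ alternating quantifiers in front of the coding predicate. Each witness for these quantifiers constructs a new area, so it is invisible to small forcing. A back-and-forth argument shows that a $\Sigma^1_n$ formula cannot see through all the quantifiers.

\chapter{Jensen Coding Below the Least Inaccessible}\label{c.coding}

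The definitions in this chapter are made in $L$, and ``least'' refers to $<_L$. A \emph{start cardinal} is $\omega$ or a successor cardinal below $\kappa$. The predecessor of a successor cardinal $\mu$ is $\mu^-$.

\section{A Guessing Sequence}

For suitable $\tau$ let $T^\tau=\{\theta<\tau:L_\theta\prec L_\tau\}$, with increasing enumeration $\langle\theta_\zeta\rangle$. For cardinals $\alpha<\kappa_\tau$ of $L_\tau$ put
\[
H^\tau_\zeta(\alpha)=\Hull^\tau(\alpha\cup\{\theta_{\zeta'}:\zeta'<\zeta\}),
\qquad h^\tau_\zeta(\alpha)=H^\tau_\zeta(\alpha)\cap\kappa_\tau .
\]
If $\theta_\zeta$ exists, these hulls may be taken in $L_{\theta_\zeta}$. So $\langle h^\tau_{\zeta'}:\zeta'\leq\zeta\rangle$ is an element of $L_\tau$, uniformly definable from $\theta_\zeta$.

For a set $z=a_\nu$ let $\theta(z)$ be the cardinal successor of $\kappa^{+(2+\nu)}$. Conversely, if $L_\tau$ satisfies that its largest cardinal is $\kappa_\tau^{+(2+\nu)}$, let $z^\tau=a_\nu$. Then $z^{\theta(z)}=z$, so $z$ is definable in $L_{\theta(z)}$ without parameters. The set $T^{\theta(z)}$ is club in $\theta(z)$.

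\begin{dfn}\label{d.guess}
Let $\lambda<\kappa$ be a singular cardinal. Suppose that there is a largest adequate $\tau>\lambda$ such that $\lambda$ is regular in $L_\tau$, and that
\begin{itemize}
\item $\tau$ is suitable, $\kappa_\tau=\lambda$, and $T^\tau$ has order type $\omega$;
\item $z^\tau=(i,\sigma,y)$, where $i<\omega$ and $\sigma$ is a function defined at $\langle h^\tau_l:l<k\rangle$ for each $k<\omega$.
\end{itemize}
Then let $\Diamond_\lambda=\bigl(i,\bigcup_k\sigma(\langle h^\tau_l:l<k\rangle)\bigr)$. For all other $\lambda<\kappa$ let $\Diamond_\lambda=0$.
\end{dfn}

For a cardinal $\lambda$, the value $\Diamond_\lambda$ is uniformly definable in $L_{\lambda^+}$.

An \emph{area} is a function $C\in2^\kappa$, not necessarily in $L$, whose proper initial segments are in $L$. Put
\[
S(C,i)=\{\lambda<\kappa:\Diamond_\lambda=(i,C\res\lambda)\}.
\]
Let $N$ be an inner model, or a transitive model of $\ZF^-$ of suitable height. We say that $N$ \emph{kills} $(C,i)$ if $C\in N$ and $N$ satisfies ``$C$ is an area and some club in $\kappa$ is disjoint from $S(C,i)$''. Here $\kappa$ and $\Diamond$ are computed in the $L$ of $N$.

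\section{Marks and the Coding Apparatus}

A \emph{mark} is an ordinal $\xi=\gamma+\nu$, where $\nu<\gamma$, $\gamma$ is adequate, and $L_\gamma$ has no inaccessible. It determines $\gamma$ and $\nu$. For a cardinal $\alpha\leq\gamma$, let $\pi\colon\Hull^\gamma(\alpha\cup\{\nu\})\to L_{\bar\gamma}$ be the collapse and put $\xi|\alpha=\bar\gamma+\pi(\nu)$. This is again a mark, and $(\xi|\alpha)|\alpha'=\xi|\alpha'$ for $\alpha'\leq\alpha$.

We call $\xi$ an \emph{$\alpha$-mark} if $\alpha<\gamma$ and $\xi|\alpha=\xi$. In that case $L_\gamma=\Hull^\gamma(\alpha\cup\{\nu\})$. If moreover $a_\nu$ is a pair $(A,y)$ and $A$ is a function defined at $\alpha$, then $A(\alpha)$ is the \emph{content} of $\xi$.

For cardinals $\alpha<\kappa$ we fix the following objects.
\begin{itemize}
\item For $\xi\in[\alpha,\alpha^+)$, $W_\xi$ is the least subset of $\alpha$ which codes a well-order of type $\xi$.
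\item For $x\in\alpha^+\times\alpha$, $e_\alpha(x)$ is the element of $2^\alpha$ whose position in $(2^\alpha,<_L)$ is the G\"odel code of $x$.
\item For limit $\alpha$, $s(\alpha)$ is the least $\eta$ such that $L_\eta$ contains a cofinal subset of $\alpha$ of order type less than $\alpha$.
\item For limit $\alpha$ and $\eta\in[\alpha,\alpha^+)$, $\eta^*$ is the least adequate $\gamma>\eta$ with $L_\gamma\models|\eta|=\alpha$. Let $\Pi_\alpha$ be the product of the sets $\alpha'^+$ over all cardinals $\alpha'<\alpha$. Then $f^\alpha_\eta$ is the least member of $\Pi_\alpha$ which is eventually strictly above each member of $\Pi_\alpha\cap L_{\eta^*}$. It exists by diagonalization, as $|L_{\eta^*}|=\alpha$.
\end{itemize}

These objects are computed locally. Suppose that $\beta$ is adequate and $\delta=(\alpha^+)^{L_\beta}$ exists. Then $L_\beta$ computes $W_\xi$, $e_\alpha(x)$ and $f^\alpha_\eta$ correctly for $\xi,\eta<\delta$ and $x\in\delta\times\alpha$. If $\alpha$ is singular in $L_\beta$, then $s(\alpha)<\delta$. Every $\alpha$-mark below $\beta$ has size $\alpha$ in $L_\beta$ and hence is below $\delta$. All this remains true with a suitable $L_\tau$ in place of $L$.

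\section{Definition of the Forcing}

\begin{dfn}\label{d.block}
Let $\mu$ be a start cardinal and $\emptyset\neq I\subseteq\omega$. A condition $p\in Q^I_\mu$ consists of a cardinal $\lambda=\hgt(p)\in[\mu,\kappa)$, a function $c\in2^\lambda$, and for each $i\in I$ a \emph{strand}. The strand consists of a set $d_i$ and of sets $p_{i,\alpha}$ and $p^*_{i,\alpha}$ for the cardinals $\alpha\in[\mu,\lambda]$. We call these cardinals the \emph{levels}.

Let $b_{i,\alpha}=s(\alpha)$ if $\alpha$ is a limit cardinal and $d_i\cap\alpha$ is unbounded in $\alpha$, and let $b_{i,\alpha}=\alpha$ otherwise. For $\xi\in p_{i,\alpha}$ write
\begin{gather*}
|p_{i,\alpha}|=\sup(\{b_{i,\alpha}\}\cup p_{i,\alpha}),\qquad
\xi^-=\sup(\{b_{i,\alpha}\}\cup (p_{i,\alpha}\cap\xi)),\\
Z(p_{i,\alpha})=\{(\xi^-,\iota):\xi\in p_{i,\alpha},\ \iota\in W_\xi\}.
\end{gather*}
We require the following for all $i\in I$ and all levels $\alpha$.
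\begin{enumerate}[(C1)]
\item $d_i$ is a closed subset of $\lambda+1$, and $\Diamond_\eta\neq(i,c\res\eta)$ for all $\eta\in d_i$.
\item $p_{i,\alpha}$ is a set of $\alpha$-marks, bounded in $\alpha^+$. Each $\xi\in p_{i,\alpha}$ satisfies $\xi^-<\xi$ and has a content of the form $(c\res\alpha,\,d_i\cap\alpha,\,Y(\xi))$.
\item Suppose $\alpha$ is a limit cardinal.
\begin{enumerate}[(a)]
\item For each $\xi\in p_{i,\alpha}$ and all sufficiently large $\alpha'<\alpha$, the ordinal $\xi|\alpha'$ is the least element of $p_{i,\alpha'}$ above $f^\alpha_{\xi^-}(\alpha')$.
\item For $\eta=|p_{i,\alpha}|$ and all sufficiently large $\alpha'<\alpha$, we have $|p_{i,\alpha'}|<f^\alpha_\eta(\alpha')$.
\end{enumerate}
\item If $\alpha<\lambda$, then $p^*_{i,\alpha}$ is a subset of $|p_{i,\alpha^+}|\times\alpha^+$ of size at most $\alpha$. Also $p^*_{i,\lambda}=\emptyset$.
\item Suppose $\beta$ is suitable, $\alpha<\kappa_\beta$, and $\delta=(\alpha^+)^{L_\beta}<\alpha^+$. Then there is one $C$ with the following property. Whenever $i'\in I$, the set $x=p_{i',\alpha}\cap\delta$ is unbounded in $\delta$, and $L_\beta[x]\models\ZF^-$, the model $L_\beta[x]$ kills $(C,i')$.
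\end{enumerate}

We let $q\leq p$ if $\hgt(q)\geq\hgt(p)$, $c^q\supseteq c^p$, and for all $i\in I$ and all levels $\alpha$ of $p$:
\begin{itemize}
\item $d^q_i\cap(\hgt(p)+1)=d^p_i$, $q_{i,\alpha}\supseteq p_{i,\alpha}$ and $q^*_{i,\alpha}\supseteq p^*_{i,\alpha}$;
\item each $\xi\in q_{i,\alpha}\setminus p_{i,\alpha}$ is above $|p_{i,\alpha}|$, and for all $x\in p^*_{i,\alpha}$,
\begin{equation}\label{e.restraint}
x\in Z(p_{i,\alpha^+})\iff Y(\xi)\text{ contains an initial segment of }e_{\alpha^+}(x).
\end{equation}
\end{itemize}
\end{dfn}

If $q\leq p$, then $Z(q_{i,\alpha^+})$ and $Z(p_{i,\alpha^+})$ agree on $|p_{i,\alpha^+}|\times\alpha^+$. Hence the order is transitive. Clause \eqref{e.restraint} is the almost disjoint coding at successors, (C3) is the limit coding, and (C5) is David's trick. We write $Q_\mu$ for $Q^\omega_\mu$.

\begin{lem}[Gluing]\label{l.glue}
Let $p\in Q^I_{\mu'}$ and let $\mu\in[\mu',\hgt(p)]$ be a start cardinal. Deleting the levels below $\mu$ gives a condition $p^\mu\in Q^I_\mu$. If $q\leq p^\mu$, then $q$ together with the levels of $p$ below $\mu$ is a condition extending $p$.
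\end{lem}

\begin{proof}
Clause (C3) at $\alpha$ concerns only a final segment of the levels below $\alpha$. So the only clause which links the two sides of $\mu$ is (C4), and it persists when level $\mu$ grows.
\end{proof}

For $j<\kappa$ let $\mu_j$ be the least cardinal above $j$. Thus the $j$-th block will have just the levels $\alpha>j$.

\begin{dfn}
$P$ consists of all $p=\langle p(j):j<\lambda\rangle$, where $\lambda=\hgt(p)<\kappa$ is a cardinal and each $p(j)\in Q_{\mu_j}$ has height $\lambda$. It is ordered coordinatewise. The forcing $P^{-(j,i)}$ is defined in the same way, with $Q^{\omega\setminus\{i\}}_{\mu_j}$ as its $j$-th block.
\end{dfn}

Below, $P'$ denotes either $P$ or some $P^{-(j,i)}$. Its strands are indexed by pairs $(j,i)$. If $\hgt(p)\geq\mu$, we write $q\leq_\mu p$ when $q\leq p$ and the two conditions agree on all levels below $\mu$.

\section{Extendibility}

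\begin{lem}\label{l.ext}
Let $p\in Q^I_{\mu'}$ have height $\lambda$.
\begin{enumerate}[(a)]
\item Let $\lambda'\in(\lambda,\kappa)$ be a cardinal. Extending $c$ arbitrarily to $\lambda'$ and adding empty levels gives an extension of $p$. If $\lambda'$ is a successor cardinal, we may also add $\lambda'$ to each $d_i$.
\item Let $\mu\in[\mu',\lambda]$ be a start cardinal, and let $g(\alpha)<\alpha^+$ for all levels $\alpha\geq\mu$. There is $q\leq p$ obtained by adding to each $p_{i,\alpha}$ with $\alpha\geq\mu$ exactly one mark, which lies above $g(\alpha)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) At a new limit level $\alpha$, clause (C3b) holds because $f^\alpha_\alpha$ eventually dominates the identity. At a successor cardinal $\lambda'$ we have $\Diamond_{\lambda'}=0$. The other clauses are immediate.

(b) Fix $i$. For $\alpha\in[\mu,\lambda)$ choose $\iota<\alpha^+$ such that the strings $e_{\alpha^+}(x)\res\iota$, for $x\in p^*_{i,\alpha}$, are distinct. Let
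\[
Y_\alpha=\{e_{\alpha^+}(x)\res\iota: x\in p^*_{i,\alpha}\cap Z(p_{i,\alpha^+})\},
\]
and let $Y_\lambda=\emptyset$. Put $A(\alpha)=(c\res\alpha,d_i\cap\alpha,Y_\alpha)\in L_{\alpha^+}$.

Let $\gamma=\lambda^{++}$ and take $\nu<\gamma$ with $a_\nu=(A,(p,g))$. Put $H_\alpha=\Hull^\gamma(\alpha\cup\{\nu\})$. We add the mark $\xi_\alpha=(\gamma+\nu)|\alpha$ at each level $\alpha\geq\mu$.

By Lemma~\ref{l.hull}, $\alpha\in H_\alpha$, and the collapse of $H_\alpha$ fixes $A(\alpha)$, $g(\alpha)$ and $|p_{i,\alpha}|$. So $\xi_\alpha$ is an $\alpha$-mark with content $A(\alpha)$, and it lies above $g(\alpha)$ and $|p_{i,\alpha}|$. This gives (C2) and \eqref{e.restraint}.

Let $\alpha>\mu$ be a limit level, and let $f=f^\alpha_\eta$ for $\eta=|p_{i,\alpha}|$. Then $f\in H_\alpha$, so $f\in H_{\alpha'}$ for all large $\alpha'<\alpha$. For large $\alpha'$ we therefore have
\[
|p_{i,\alpha'}|<f(\alpha')<\xi_{\alpha'}=\xi_\alpha|\alpha' .
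\]
This is (C3a) for the new mark. The old marks are not affected. Clause (C3b) holds because the function $\alpha'\mapsto\xi_\alpha|\alpha'$ belongs to $L_{(\xi_\alpha)^*}$.

Finally, no $p_{i,\alpha}$ has gained a limit point or changed below an old one. So (C5) persists.
\end{proof}

A \emph{$\mu$-request} is a function $h$ on the cardinals below $\kappa$ such that $h(\alpha)\subseteq\kappa$, and $|h(\alpha)|\leq\alpha$ for $\alpha\geq\mu$. A condition $q\in P'$ \emph{meets $h$ on $[\mu,\lambda]$} if $\hgt(q)$ exceeds both $\lambda$ and $\sup h(\lambda)$, and for each strand $(j,i)$ with $j<\lambda$:
\begin{itemize}
\item $\hgt(q)\in d_i^{q(j)}$;
\item at each level $\alpha\in[\mu,\lambda]$ of block $j$,
\[
|q(j)_{i,\alpha}|>\sup(h(\alpha)\cap\alpha^+)
\quad\text{and}\quad
(h(\alpha)\cap\alpha^{++})\times(h(\alpha)\cap\alpha^+)\subseteq q(j)^*_{i,\alpha}.
\]
\end{itemize}

\begin{cor}\label{c.meet}
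If $\mu$ is a start cardinal, $h$ is a $\mu$-request, $r\in P'$ and $\mu\leq\lambda\leq\hgt(r)$, then some $q\leq_\mu r$ meets $h$ on $[\mu,\lambda]$.
\end{cor}

\begin{proof}
Raise the height to a large successor cardinal by Lemma~\ref{l.ext}(a). Use (b) to add marks above $\sup(h(\alpha)\cap\alpha^+)$ at level $\alpha$, and above $\sup(h(\alpha)\cap\alpha^{++})$ at level $\alpha^+$. Then enlarge the starred sets.
\end{proof}

\section{Decoding}

Let $\tau$ be suitable and let $F$ be a directed subset of $(Q^I_\mu)^{L_\tau}$. Write $c^F$, $d^F_i$ and $F_{i,\alpha}$ for the unions of the corresponding components. In this section cardinals and their successors are those of $L_\tau$.

Let $\alpha_0\in[\mu,\kappa_\tau)$ be a cardinal. We call $F$ \emph{rich from $\alpha_0$} if
\begin{itemize}
\item each $d^F_i$ is unbounded in $\kappa_\tau$;
\item for all cardinals $\alpha\in[\alpha_0,\kappa_\tau)$, all $\eta<\alpha^+$ and all $x\in\alpha^{++}\times\alpha^+$, some $p\in F$ satisfies $|p_{i,\alpha}|>\eta$ and $x\in p^*_{i,\alpha}$ for all $i\in I$.
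\end{itemize}
In the next lemma neither $F$ nor $N$ has to be constructible.

\begin{lem}\label{l.decode}
Let $F$ be rich from $\alpha_0$, and let $\beta\leq\tau$ be suitable with $\alpha_0^+<\kappa_\beta$. There is $C$ such that, for all $i\in I$, every transitive $N\models\ZF^-$ of height $\beta$ with $F_{i,\alpha_0}\in N$ kills $(C,i)$. If $\kappa_\beta=\kappa_\tau$, we can take $C=c^F$.
\end{lem}

\begin{proof}
We have $\kappa_\beta\leq\kappa_\tau$. Let $\bar\alpha$ be the largest cardinal which is at most $\kappa_\beta$. Then $\bar\alpha>\alpha_0$, and $L_\beta$ has the correct cardinals up to $\bar\alpha$. Fix $i$ and $N$.

\begin{claim}
Let $\alpha\in(\alpha_0,\bar\alpha]$ be a cardinal below $\kappa_\tau$, and let $\delta=(\alpha^+)^{L_\beta}$. Suppose that $X=\langle F_{i,\alpha'}:\alpha_0\leq\alpha'<\alpha\rangle$ is in $N$. If $\xi\in F_{i,\alpha}$ and $\xi^-<\delta$, then $\xi<\delta$, and $\xi$ is uniformly definable in $N$ from $X$ and $\xi^-$.
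\end{claim}

Suppose first that $\alpha$ is a successor cardinal, and let $x\in\delta\times\alpha$. By richness and \eqref{e.restraint}, $x\in Z(F_{i,\alpha})$ if and only if $Y(\xi')$ contains an initial segment of $e_\alpha(x)$ for all sufficiently large $\xi'\in F_{i,\alpha^-}$. So $N$ can define
\[
W_\xi=\{\iota:(\xi^-,\iota)\in Z(F_{i,\alpha})\},
\]
and it computes $\xi$ as the order type coded by this set.

Suppose next that $\alpha$ is a limit cardinal, and let $\xi=\gamma+\nu$. From $X$ and $f^\alpha_{\xi^-}$, clause (C3a) gives a function in $N$ which eventually agrees with $\alpha'\mapsto\xi|\alpha'$. The mark $\xi|\alpha'$ determines the theory of $(L_\gamma,\in,\nu)$ with parameters from $\alpha'$. So $N$ can define the theory with parameters from $\alpha$. Its term model is isomorphic to $(L_\gamma,\in,\nu)$, and $N$ obtains $\xi$ by collapsing it.

In both cases $\xi<\beta$, and hence $\xi<\delta$. This proves the claim.

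\medskip

Suppose that in addition $\alpha<\kappa_\beta$. Then $b_{i,\alpha}<\delta$, and $N$ can define it from $X$. Indeed, a limit cardinal $\alpha$ is singular in $L_\beta$, and the contents of the marks in $X$ reveal $d^F_i\cap\alpha$. Start from $b_{i,\alpha}$, apply the claim repeatedly, and take suprema at limit steps. Since $F_{i,\alpha}$ is unbounded in $\alpha^+$, this recursion in $N$ enumerates $F_{i,\alpha}\cap\delta$ and shows that this set is unbounded in $\delta$.

For $\alpha<\bar\alpha$ we have $\delta=\alpha^+$. So a recursion on $\alpha$ inside $N$ shows that
\[
\langle F_{i,\alpha}:\alpha_0\leq\alpha<\bar\alpha\rangle\in N .
\]
There are now two cases. In each of them $C$ is chosen independently of $i$ and $N$.

\emph{Case 1: $\bar\alpha<\kappa_\beta$.} By the choice of $\bar\alpha$, the ordinal $\delta=(\bar\alpha^+)^{L_\beta}$ is less than $\bar\alpha^+$, and so $\beta<\tau$. Choose $p\in F$ with $|p_{i',\bar\alpha}|>\delta$ for all $i'\in I$. Let $C$ be given by (C5) for $p$, $\bar\alpha$ and $\beta$, applied in $L_\tau$. The set $x=p_{i,\bar\alpha}\cap\delta=F_{i,\bar\alpha}\cap\delta$ is unbounded in $\delta$ and belongs to $N$. Hence $L_\beta[x]$ satisfies $\ZF^-$ and kills $(C,i)$. So does $N$.

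\emph{Case 2: $\bar\alpha=\kappa_\beta$.} Let $C=c^F\res\bar\alpha$. The model $N$ reads $C$ and $d=d^F_i\cap\bar\alpha$ from the contents of marks. The models $L_\beta$ and $L_\tau$ agree on $\Diamond\res\bar\alpha$ and on the bounded subsets of $\bar\alpha$. So by (C1) it suffices to show that $d$ is unbounded in $\bar\alpha$.

If $\bar\alpha=\kappa_\tau$, this is part of richness. Otherwise suppose that $d$ is bounded. Then $b_{i,\bar\alpha}=\bar\alpha$. By the claim, the first mark $\gamma+\nu$ of $F_{i,\bar\alpha}$ is below $\beta$. Now $\bar\alpha<\gamma<\beta$, so $\bar\alpha$ is inaccessible in $L_\gamma$. This contradicts the definition of a mark.
\end{proof}

\section{Lower Bounds}

\begin{lem}\label{l.limit}
Let $\theta=\theta(z)$, and write $\theta_\zeta$, $H_\zeta$ and $h_\zeta$ for the objects defined from $L_\theta$. Let $\mu$ be a start cardinal and let $\rho\leq\mu$ be a limit ordinal. Suppose that $\langle p_\zeta:\zeta<\rho\rangle\in L$ is $\leq_\mu$-descending in $P'$, with heights $\lambda_\zeta\geq\mu$, and that for all $\zeta<\rho$,
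\[
p_\zeta\in H_\rho(\omega)\quad\text{and}\quad p_{\zeta+1}\text{ meets }h_\zeta\text{ on }[\mu,\lambda_\zeta].
\]
Let $\lambda=\sup_\zeta\lambda_\zeta$, and for $j<\lambda$ let $c_j=\bigcup_\zeta c^{p_\zeta(j)}$.
\begin{enumerate}[(a)]
\item We have $H_\rho(\lambda)\cap\kappa=\lambda$. If $\pi\colon H_\rho(\lambda)\to L_\tau$ is the collapse, then $\tau$ is the largest adequate ordinal such that $\lambda$ is regular in $L_\tau$. Moreover $\kappa_\tau=\lambda$, $z^\tau=\pi(z)$, $T^\tau$ has order type $\rho$, and $h^\tau_\zeta=\pi(h_\zeta)$ for $\zeta<\rho$.
\item If $\Diamond_\lambda\neq(i,c_j)$ for all strands $(j,i)$ of $P'$ with $j<\lambda$, then the sequence has a $\leq_\mu$-lower bound.
\end{enumerate}
\end{lem}

\begin{proof}
For cardinals $\alpha\in[\mu,\lambda]$ let $\pi_\alpha\colon H_\rho(\alpha)\to L_{\tau_\alpha}$ be the collapse. Since $H_\rho(\alpha)\subseteq L_{\theta_\rho}$, the ordinals $\pi_\alpha(\theta_\zeta)$, for $\zeta<\rho$, are cofinal in $\tau_\alpha$. They belong to $T^{\tau_\alpha}$. They exhaust $T^{\tau_\alpha}$, because ``$L_{\theta'}\prec L_{\theta_\zeta}$'' is a first-order statement about $\theta'$ and $\theta_\zeta$. Hence
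\[
\pi_\alpha[H_\rho(\alpha')]=\Hull^{\tau_\alpha}(\alpha'\cup T^{\tau_\alpha})\quad\text{for all cardinals }\alpha'\leq\alpha .
\]
It follows that for every adequate $\gamma>\tau_\alpha$,
\begin{equation}\label{e.above}
L_\gamma\models|\tau_\alpha|=\alpha
\qquad\text{and}\qquad
\langle H_\rho(\alpha')\cap\alpha:\alpha'<\alpha\rangle\in L_\gamma .
\end{equation}

(a) We have $H_\rho(\lambda)=\bigcup_\zeta H_\zeta(\lambda_\zeta)$ and $h_\zeta(\lambda_\zeta)\subseteq\lambda_{\zeta+1}$. So $H_\rho(\lambda)\cap\kappa=\lambda$ and $\pi(\kappa)=\lambda$. The set $H_\rho(\omega)\cap\lambda$ contains all $\lambda_\zeta$ and has order type less than $\mu^+<\lambda$. By \eqref{e.above}, $\lambda$ is singular in every adequate level above $\tau$. The remaining statements follow by elementarity.

(b) Fix $j<\lambda$. Let $q$ be the componentwise union of the conditions $p_\zeta(j)$, with an empty level $\lambda$ on top and with $\lambda$ added to each $d_i$. It suffices to show that $q$ is a condition. Clause (C1) holds by hypothesis. Clauses (C2), (C3a) and (C4) are inherited, since $\rho\leq\mu$. The levels below $\mu$ have not changed.

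Let $\alpha\in[\mu,\lambda)$ be a level of $q$. Then $j<\alpha$, and $\alpha\in H_\rho(\alpha)$ by Lemma~\ref{l.hull}. Put
\[
\delta_\alpha=H_\rho(\alpha)\cap\alpha^+=(\alpha^+)^{L_{\tau_\alpha}} .
\]
Each $|p_\zeta(j)_{i,\alpha}|$ lies in $H_\rho(\alpha)$ and hence below $\delta_\alpha$. Since the requests $h_\zeta$ are met, $q_{i,\alpha}$ is an unbounded subset of $\delta_\alpha$.

We check (C3b) at a limit level $\alpha>\mu$. Let $\eta=|q_{i,\alpha}|$. If $\alpha<\lambda$, then $\eta=\delta_\alpha$ is a cardinal of $L_{\tau_\alpha}$. If $\alpha=\lambda$, then $d_i$ is unbounded in $\lambda$, so $\eta=s(\lambda)>\tau_\lambda$. In both cases $\eta^*>\tau_\alpha$. By \eqref{e.above} the function $\alpha'\mapsto\delta_{\alpha'}$ is in $L_{\eta^*}$, so $f^\alpha_\eta$ eventually dominates it.

It remains to check (C5) for $\alpha\in[\mu,\lambda)$ and for $\beta$ and $\delta$ as in that clause. If $\delta>\delta_\alpha$, the clause is vacuous. If $\delta<\delta_\alpha$, it is inherited from any $p_\zeta(j)$ all of whose strands exceed $\delta$ at level $\alpha$. So let $\delta=\delta_\alpha$. Then $\beta\leq\tau_\alpha$ by \eqref{e.above}. Let $F$ be the set of all $\pi_\alpha(p_\zeta(j))$.

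The set $F$ is rich from $\alpha$ in $L_{\tau_\alpha}$. Indeed, the $\lambda_{\zeta+1}$ are cofinal in $H_\rho(\alpha)\cap\kappa$, so each $d^F_i$ is unbounded. Let $\alpha'\in H_\rho(\alpha)\cap[\alpha,\kappa)$ be a cardinal. For large $\zeta$ we have $\alpha'\leq\lambda_\zeta$, and any finitely many ordinals of $H_\rho(\alpha)\cap\kappa$ lie in $h_\zeta(\alpha)\subseteq h_\zeta(\alpha')$. Then $\pi_\alpha(p_{\zeta+1}(j))$ witnesses the second requirement of richness for their images.

Finally $F_{i,\alpha}=q_{i,\alpha}$, because $\pi_\alpha$ fixes the elements of $L_{\alpha^+}$ in its domain. Lemma~\ref{l.decode}, applied to the models $L_\beta[q_{i,\alpha}]$, now gives (C5).
\end{proof}

\section{The Generic Extension}

By Lemma~\ref{l.ext}(a), $P$ is dense in the bounded support product of the forcings $Q_{\mu_j}$, and we identify the two. For a generic $G$ we write $G(j)$ for its $j$-th block and $G\res J$ for its restriction to a set $J$ of blocks. The \emph{areas of $G$} are the functions $C_j=c^{G(j)}$. By density they are distinct, and they lie outside any model over which $G$ is generic.

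For a successor cardinal $\mu<\kappa$, let $P^\mu$ be the bounded support product of the forcings $Q_{\max(\mu_j,\mu)}$. Let $G^\mu$ be obtained from $G$ by deleting all levels below $\mu$.

\begin{lem}\label{l.product}
Let $G$ be $P$-generic over a model $M\supseteq L$.
\begin{enumerate}[(a)]
\item Re-indexing blocks gives $P\times P\cong P$. There is a partition $\langle J_k:k<\omega\rangle\in L$ of $\kappa$ such that the restriction of $P$ to any nonempty constructible union of its pieces is isomorphic to $P$.
\item $P\times P^\mu\cong P$, by a re-indexing which leaves the blocks $j<\mu^-$ of the first factor in place.
\item $G^\mu$ is $P^\mu$-generic over $M$, and $M[G]$ is a small extension of $M[G^\mu]$.
\item Deleting the strand $(j,i)$ gives a filter $G^{-(j,i)}$ which is $P^{-(j,i)}$-generic over $M$.
\end{enumerate}
\end{lem}

\begin{proof}
Parts (a) and (b) hold because $P$ has exactly $\mu'$ blocks of the form $Q_{\mu'}$ for each start cardinal $\mu'$.

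(c) Restrict to conditions of height at least $\mu$. By Lemma~\ref{l.glue}, $p\mapsto p^\mu$ is a projection. The quotient is $\{p:p^\mu\in G^\mu\}$. Suppose $p$ and $p'$ in the quotient agree below $\mu$, and let $r\leq p$ in the quotient. Gluing the levels of $r$ below $\mu$ to a common extension of $r^\mu$ and $p'^\mu$ in $G^\mu$ gives an extension of both $r$ and $p'$. So $p$ and $p'$ are equivalent in the separative quotient, which therefore has size at most $\mu^+$.

(d) Given $p\in Q_{\mu_j}$, use Lemma~\ref{l.ext}(b) to obtain $p'$ by adding marks above $\sup_{i'}|p_{i',\alpha}|$ at each level $\alpha$. Let $q$ extend $p'$ without its $i$-th strand. Restore that strand, with its new levels empty. It suffices to see that the result is a condition, and only (C5) is in question.

If $\delta$ is not a limit point of the restored strand at level $\alpha$, use the witness $C$ for $q$. Otherwise $\delta\leq|p_{i,\alpha}|$. Then all strands agree with $p'$ below $\delta$ at level $\alpha$, and we use the witness for $p'$.
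\end{proof}

\begin{lem}\label{l.cover}
Let $G$ be $P'$-generic over $L$, let $\mu<\kappa$ be a successor cardinal of $L$, and let $f\in L[G]$ map $\mu$ into the ordinals. Then $f\in L[G\res\mu^-]$, and the range of $f$ is covered by a set which has size $\mu$ in $L$. Hence $\kappa$ is inaccessible in $L[G]$.
\end{lem}

\begin{proof}
Let $\dot f$ be a name for $f$, and let $p_0$ be any condition of height at least $\mu$. The \emph{stem} of $r$ is the array of all $r(j)_{i,\alpha}$ with $\alpha<\mu$. Since $j<\alpha$ here, the stem is an element of $L_\mu$.

For $r\leq p\leq p_0$ let $r/p$ be $r$ with its levels below $\mu$ replaced by those of $p$. Then $r/p\leq_\mu p$ by Lemma~\ref{l.glue}. If $r'\leq r/p$ has the same stem as $r$, then $r'$ and $r$ are compatible: just add the starred sets of $r$ below $\mu$ to those of $r'$.

Let $\langle(w_\zeta,\iota_\zeta):\zeta<\mu\rangle$ be the least enumeration of $L_\mu\times\mu$. Let $z=(\omega,0,(P',\mu,p_0,\dot f))$ and $\theta=\theta(z)$. We define $p_\zeta$ for $\zeta\leq\mu$, always taking least choices.
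\begin{itemize}
\item If some $r\leq p_\zeta$ with stem $w_\zeta$ decides $\dot f(\iota_\zeta)$, let $r_\zeta$ be one. Let $p_{\zeta+1}\leq_\mu r_\zeta/p_\zeta$ meet $h_\zeta$ on $[\mu,\hgt(p_\zeta)]$. If there is no such $r$, do the same with $p_\zeta$ in place of $r_\zeta/p_\zeta$.
\item At limits take a $\leq_\mu$-lower bound.
\end{itemize}
The condition $p_\zeta$ is definable in $L_\theta$ from $\theta_\zeta$, so Lemma~\ref{l.limit} applies at each limit stage. By its part (a), $\Diamond_\lambda=0$ there, since the first coordinate of $z$ is not a natural number. So the lower bounds exist.

For each $\iota$, the set $\{r_\zeta:\iota_\zeta=\iota\}$ is predense below $p_\mu$. To see this, let $r'\leq p_\mu$ decide $\dot f(\iota)$, and choose $\zeta$ such that $w_\zeta$ is the stem of $r'$ and $\iota_\zeta=\iota$. Then $r_\zeta$ is defined and $r'\leq r_\zeta/p_\zeta$, so the two are compatible.

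By density we may assume $p_\mu\in G$. The values decided by the $r_\zeta$ cover the range of $f$. On the blocks $j\geq\mu^-$ the condition $p_\mu$ extends $r_\zeta$, so $G\res\mu^-$ determines which $r_\zeta$ lie in $G$. This gives $f\in L[G\res\mu^-]$. The covering property shows that $\kappa$ stays regular and that each $\mu^+$ stays a cardinal.
\end{proof}

\begin{lem}\label{l.stat}
Let $G$ be $P'$-generic over $L$. If a small extension of $L[G]$ kills $(C,i)$, then $C=C_j$ for some $j$ such that $(j,i)$ is a strand of $P'$.
\end{lem}

\begin{proof}
By Fact~\ref{f.forcing}(e) we may assume that $L[G]$ itself kills $(C,i)$. Let $J$ be the set of $j$ such that $(j,i)$ is a strand. Suppose $p$ forces that $\dot C$ is an area different from all $\dot C_j$ with $j\in J$, and that $\dot D$ is club in $\kappa$. We find an extension of $p$ which forces $\dot D\cap S(\dot C,i)\neq\emptyset$.

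For finite sequences $w$ of $\omega$-requests we define conditions $p_w$, starting with $p_\emptyset=p$. Given $p_w$ of height $\lambda_w$, choose $r_w\leq p_w$, $\gamma_w\in(\lambda_w,\hgt(r_w)]$ and $\sigma(w)\in2^{\gamma_w}$ such that
\begin{itemize}
\item $r_w$ forces $\gamma_w\in\dot D$ and $\dot C\res\gamma_w=\sigma(w)$;
\item $\sigma(w)\neq c^{r_w(j)}\res\gamma_w$ for all $j\in J\cap\lambda_w$.
\end{itemize}
This is possible because $\kappa$ stays regular. Let $p_{w^\frown h}\leq r_w$ meet $h$ on $[\omega,\lambda_w]$.

Let $z=(i,\sigma,\langle p_w\rangle_w)$ and $\theta=\theta(z)$, and put $w_k=\langle h_l:l<k\rangle$. Lemma~\ref{l.limit} applies to $\langle p_{w_k}:k<\omega\rangle$ with $\mu=\rho=\omega$. The collapse $\pi$ from its part (a) fixes each $\sigma(w_k)$, since $H_\omega(\lambda)\cap L_\kappa=L_\lambda$. By Definition~\ref{d.guess},
\[
\Diamond_\lambda=(i,c),\qquad\text{where }c=\textstyle\bigcup_k\sigma(w_k).
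\]
We arranged that $c\neq c_j$ for all $j\in J\cap\lambda$. So the sequence has a lower bound. This bound forces $\lambda\in\dot D$ and $\dot C\res\lambda=c$.
\end{proof}

\begin{dfn}
For a real $u$ and $t\in2^\omega$, $\Code(u,t)$ is the following $\Pi^1_2$ statement. Every countable transitive $N\models\ZF^-$ of suitable height with $u,t\in N$ contains some $C$ such that $N$ kills $(C,i)$ for all $i\in\hat t$.
\end{dfn}

\begin{lem}\label{l.code}\
\begin{enumerate}[(a)]
\item If $\Code(u,t)$ holds in a model $M\supseteq L$ of $\ZFC$, there is $C$ such that $M$ kills $(C,i)$ for all $i\in\hat t$.
\item Let $G$ be $P$-generic over $L$. Suppose $u$ codes a well-order of $\omega$ of type $\omega_1^L$ and, along it, the sets $G(0)_{i,\omega}$ for $i\in\hat t$. Then $\Code(u,t)$ holds and $C_0\in L[u]$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), collapse a countable elementary submodel of a large $H(\theta)^M$ containing $u$ and $t$.

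For (b), the filter $G(0)$ is rich from $\omega$ in $L_\tau$ for every large regular $\tau$, by Corollary~\ref{c.meet}. A model $N\ni u$ of suitable height $\beta$ contains $\omega_1^L$ and the sets $G(0)_{i,\omega}$ for $i\in\hat t$. In particular $\omega_1^L<\kappa_\beta$, so Lemma~\ref{l.decode} gives $\Code(u,t)$. The same lemma for $N=L_\tau[u]$ gives $C_0\in L[u]$.
\end{proof}

\chapter{Tame Extensions}

From now on we work in a $\Col(\omega,\kappa^+)$-extension $\Omega$ of $L$. All the inner models in this chapter and the next are generic extensions of $L$ by forcings of size at most $\kappa$. So $\Omega$ contains generics over them for all forcings of size at most $\kappa$. By Fact~\ref{f.forcing}(c) and the homogeneity of the collapse, each such model $M$ has the following property:
\begin{equation}\label{e.omega}
\text{truth in $\Omega$ about elements of $M$ is uniformly definable in $M$.}
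\end{equation}
The forcing $P$ is always the one defined in $L$.

\begin{dfn}
Let $M\subseteq M'$ be models of the form $L[x]$ with $x$ a real. A \emph{presentation of $M'$ over $M$} is a pair $(G,g)$ which is $P\times\Col(\omega,\lambda)$-generic over $M$ for some $\lambda<\kappa$ and satisfies $M'\subseteq M[G,g]$. We write $M\sqsubseteq M'$ if there is one. We call $M$ \emph{tame} if $L\sqsubseteq M$.
\end{dfn}

\section{Changing Presentations}

\begin{lem}\label{l.present}
Let $M$ be tame and $M\sqsubseteq M'$.
\begin{enumerate}[(a)]
\item If $H$ is generic over $M'$ for a forcing of size at most $\kappa$, then $M'$ has a presentation $(G,g)$ over $M$ such that $H$ is generic over $M[G,g]$.
\item If $M'\sqsubseteq M''$, then $M\sqsubseteq M''$. Moreover, $\kappa$ is inaccessible in every $P$-generic extension of $M$.
\item Let $y\in M'$ be small over $M$, and let $p\in P$. Then $M\sqsubseteq M[y]$, and $M'$ has a presentation $(G,g)$ over $M[y]$ with $p\in G$.
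\end{enumerate}
\end{lem}

\begin{proof}
(a) By Fact~\ref{f.forcing}(a), a presentation is generic over $M'$ for a quotient forcing. Choose a generic for this quotient over $M'[H]$, and use the product lemma.

(b) Let $(G',g')$ be a presentation of $M''$ over $M'$. By (a) we may assume that it is generic over $M[G,g]$, where $(G,g)$ is a presentation of $M'$ over $M$. Then $(G\times G',g\times g')$ gives a presentation of $M''$ over $M$, by Lemma~\ref{l.product}(a). In the same way, a $P$-generic extension of $M$ is contained in a small extension of a $P$-generic extension of $L$. Now apply Lemma~\ref{l.cover}.

(c) We have $M\sqsubseteq M[y]$ by Fact~\ref{f.forcing}(b). Let $(G,g)$ be a presentation of $M'$ over $M$. By (a), let $(G_0,g_0)$ be a presentation of $M$ over $L$ such that $G$ is generic over $L[G_0,g_0]$. Let $y\in M[H]$, where $H$ is generic for a small forcing. Choose a successor cardinal $\mu<\kappa$ of $L$ such that $\mu^-$ exceeds $\hgt(p)$ and the sizes of the forcings for $g_0$ and $H$.

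By Lemmas~\ref{l.product}(b) and \ref{l.cover}, every subset of $\mu$ in $L[G_0,G^\mu]$ is in $L[G_0]$. Applying this to names, we see that every subset of $\mu$ in $L[G_0,G^\mu,g_0]$ is in $L[G_0,g_0]$. By Fact~\ref{f.forcing}(d), $M[G^\mu]$ and $M$ have the same subsets of $\mu$. So $H$ is generic over $M[G^\mu]$, and hence $G^\mu$ is generic over $M[y]$.

By Lemma~\ref{l.product}(c) and Fact~\ref{f.forcing}(a), $M[G,g]$ is a small extension of $M[y][G^\mu]$. Let $G'\ni p$ be $P$-generic over $M[G,g]$. By Lemma~\ref{l.product}(b), $G'\times G^\mu$ can be re-indexed as a $P$-generic $\tilde G$ over $M[y]$ with $p\in\tilde G$. The model $M[G,g,G']$ contains $M'$ and is a small extension of $M[y][\tilde G]$. Fact~\ref{f.forcing}(b) finishes the proof.
\end{proof}

\section{Controlling the Codes}

For a tame $M$ and an area $C\in M$ let
\[
K_M(C)=\{i<\omega:\text{some $P$-generic extension of $M$ kills }(C,i)\}.
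\]

\begin{lem}\label{l.K}
Let $M$ be tame, let $(G,g)$ be a presentation of $M'$ over $M$, and let $C\in M'$ be an area.
\begin{enumerate}[(a)]
\item If $C\in M$, then $K_{M'}(C)\subseteq K_M(C)$.
\item If $C\notin M$ and $C$ is not an area of $G$, then $K_{M'}(C)=\emptyset$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a presentation $(G_0,g_0)$ of $M$ over $L$ such that $(G,g)$ is generic over $L[G_0,g_0]$. Suppose $p$ forces over $M'$ that $(C,i)$ is killed. Let $G'\ni p$ be $P$-generic over $L[G_0,g_0,G,g]$. Then $M[G\times G',g]$ kills $(C,i)$.

If $C\in M$, then $M[G\times G']$ kills $(C,i)$ by Fact~\ref{f.forcing}(e). This proves (a).

In any case, Lemma~\ref{l.stat} shows that $C$ is an area of $G_0\times G\times G'$. It is not an area of $G'$, by genericity. If it is an area of $G_0$, then $C\in M$ by Fact~\ref{f.forcing}(d). This proves (b).
\end{proof}

\begin{lem}\label{l.addcode}
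Let $M$ be tame and $t\in M\cap2^\omega$. There are a real $u$ and an area $C\in L[u]\setminus M$ such that $M\sqsubseteq M[u]$, $\Code(u,t)$ holds, $K_{M[u]}(C)\subseteq\hat t$, and $K_{M[u]}(C')=\emptyset$ for every other area $C'\in M[u]\setminus M$.
\end{lem}

\begin{proof}
Let $(G_0,g_0)$ be a presentation of $M$ over $L$, and let $(G,g)$ be $P\times\Col(\omega,\omega_1^L)$-generic over $L[G_0,g_0]$. Using $g$, form $u$ as in Lemma~\ref{l.code}(b), and let $C=C_0$. Since $u\in M[G(0),g]$, no other area of $G$ lies in $M[u]$. So Lemma~\ref{l.K}(b) gives the last assertion.

Let $i\notin\hat t$ and $p\in P$. Choose $G'\ni p$ generic over $L[G_0,g_0,G,g]$. Since $u$ does not use the strand $(0,i)$,
\[
M[u][G']\subseteq L[G_0\times G^{-(0,i)}\times G'][g_0\times g].
\]
By Lemmas~\ref{l.product}(d) and \ref{l.stat}, the model on the right does not kill $(C,i)$. Hence no condition forces over $M[u]$ that $(C,i)$ is killed.
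\end{proof}

\chapter{Amalgamation}

Fix $n$ and $m$ as in Theorem~\ref{t.main2}.

\section{States}

Let $\ell_0=n-2$ and $\ell_1=m-2$. A \emph{node} is a tuple
\[
t=(e,v,r,z_1,\dots,z_l),
\]
where $e,v\in\{0,1\}$, $l\leq\ell_e$, and $r,z_1,\dots,z_l$ are reals. If $m=\infty$ we allow only $e=0$. The \emph{rank} of $t$ is $\ell_e-l$. Nodes with $l=0$ are \emph{roots} and nodes of rank $0$ are \emph{leaves}; a node may be both. The \emph{children} of a node $t$ of positive rank are the nodes $t^\frown z$. We identify nodes with elements of $2^\omega$ by a recursive coding.

By default, the roots $(e,1,r)$ are false and all other nodes are true. A set $E$ of nodes determines a labeling, in which the default is reversed exactly on $E$. Accordingly we speak of \emph{$E$-true} and \emph{$E$-false} nodes.

\begin{dfn}
A \emph{state} is a pair $s=(M,E)$, where $M$ is tame and $E\in M$ is a set of nodes which is countable in $M$, such that:
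\begin{enumerate}[(S1)]
\item $(e,0,r)\in E$ if and only if $(e,1,r)\in E$;
\item no $E$-false node has an $E$-false child;
\item for each area $C\in M$ with $K_M(C)\neq\emptyset$, there is an $E$-true leaf $t\in M$ with $K_M(C)\subseteq\hat t$.
\end{enumerate}
\end{dfn}

We code a state by a real which generates $M$ and enumerates $E$. We write $s_1=(M_1,E_1)$, $s'=(M',E')$, and so on. By Lemma~\ref{l.stat}, $(L,\emptyset)$ is a state.

A node $t$ is \emph{free over $M$} in each of the following cases:
\begin{itemize}
\item $t$ is not a root, and $L[t]$ contains an area which is not in $M$;
\item $t=(0,v,r)$, and $r$ is unbounded over $M$;
\item $t=(1,v,r)$, and $r\notin M$.
\end{itemize}
A node which is free over $M$ lies outside $M$ and is free over every smaller model.

\begin{dfn}
For $k\leq\infty$ let $s'\leq_k s$ mean that $M\sqsubseteq M'$, that every node of $E$ of rank less than $k$ is in $E'$, and that every node of $E'\setminus E$ of rank less than $k$ is free over $M$. We write $\leq$ for $\leq_\infty$.
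\end{dfn}

These relations are transitive. If $s'\leq_k s$, then the two states give the same labels to the nodes in $M$ of rank less than $k$.

\begin{lem}\label{l.small}
Let $s$ be a state and let $y$ be small over $M$. Then $s[y]=(M[y],E)$ is a state, and $s[y]\leq s$. If $s_1\leq s$ and $y\in M_1$, then $s_1\leq_{n-2}s[y]$. If moreover $M[y]$ has no real unbounded over $M$, then $s_1\leq_{m-2}s[y]$.
\end{lem}

\begin{proof}
By Fact~\ref{f.forcing}(e), $M[y]$ has the same areas as $M$. So (S3) follows from Lemma~\ref{l.K}(a). We have $M\sqsubseteq M[y]\sqsubseteq M_1$ by Lemma~\ref{l.present}(c).

A node of rank less than $n-2$ is not a root, so if it is free over $M$ it is free over $M[y]$. A node of rank less than $m-2$ may also be a root $(0,v,r)$. Under the additional hypothesis, an $r$ which is unbounded over $M$ is unbounded over $M[y]$.
\end{proof}

\section{Amalgamating Two States}

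\begin{lem}\label{l.amalg}
Let $k\leq\infty$ and $s_1,s_2\leq_{k+1}s$. Suppose $M_1$ and $M_2$ have presentations $(G_1,g_1)$ and $(G_2,g_2)$ over $M$ which are mutually generic over $M$. Then there is a state $s_3$ with $s_3\leq s_1$ and $s_3\leq_k s_2$.
\end{lem}

\begin{proof}
Let $M_3$ be generated by $M_1$ and $M_2$. Let $E_3$ consist of $E_1$, the nodes of $E_2$ of rank less than $k$, and the roots of $E_2$ of rank $k$.

The pair $(G_2,g_2)$ is a presentation of $M_3$ over $M_1$, and $(G_1,g_1)$ is one over $M_2$. By Fact~\ref{f.forcing}(d), reals and areas common to $M_1$ and $M_2$ are in $M$. By the same fact, a node of $M_2$ which is free over $M$ is free over $M_1$, and symmetrically.

The sets $E$, $E_1$ and $E_2$ agree on the nodes in $M$ of rank at most $k$. So $E_3\cap M_1=E_1$. On the nodes in $M_2$ of rank at most $k$, the sets $E_3$ and $E_2$ agree, except that a non-root of rank $k$ may lie in $E_2\setminus E_3$. Since non-roots are true by default, we conclude:
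\begin{quote}
$(*)$ Every $E_1$-true node in $M_1$, and every $E_2$-true node in $M_2$ of rank at most $k$, is $E_3$-true.
\end{quote}

Clause (S1) is clear. An $E_3$-false child either lies in $E_1$, or lies in $E_2$ and has rank less than $k$. In both cases its parent is $E_3$-true by $(*)$. This gives (S2).

For (S3), let $C\in M_3$ be an area. If $C\in M_1\cup M_2$, use Lemma~\ref{l.K}(a) and $(*)$. Otherwise $C$ is not an area of $G_2$, because an area in $M[G_2,g_2]\cap M_2[G_1,g_1]$ lies in $M_2$ by Fact~\ref{f.forcing}(d). So $K_{M_3}(C)=\emptyset$ by Lemma~\ref{l.K}(b), applied over $M_1$.

A node of $E_3\setminus E_1$ lies in $E_2\setminus E$ and has rank at most $k$. It is therefore free over $M$, and hence over $M_1$. So $s_3\leq s_1$. Likewise, a node of $E_3\setminus E_2$ of rank less than $k$ lies in $E_1\setminus E$ and is free over $M_2$. So $s_3\leq_k s_2$.
\end{proof}

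The hypothesis of mutual genericity can always be arranged.

\begin{lem}\label{l.copy}
Let $s_1,s_2\leq_k s$. Suppose $s_2$ satisfies, in $\Omega$, a formula with parameters in $M$. Then there is $s_2'\leq_k s$ satisfying the same formula such that $M_1$ and $M_2'$ have mutually generic presentations over $M$.
\end{lem}

\begin{proof}
Take presentations $(G_1,g_1)$ and $(G_2,g_2)$, and a name in $M$ for the code of $s_2$. By \eqref{e.omega}, some condition in $G_2\times g_2$ forces that this name denotes a state $\leq_k s$ which satisfies the formula in $\Omega$. Evaluate the name by a generic over $M[G_1,g_1]$ which contains that condition.
\end{proof}

\chapter{Proof of the Main Theorem}

\section{Definition of the Model}

Let $\mathcal G$ be generic over $\Omega$ for the set of states, ordered by $\leq$. Put
\[
\R^*=\bigcup_{(M,E)\in\mathcal G}(\omega^\omega\cap M),\qquad W=L(\R^*).
\]
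We write $s\Vdash\varphi$ if $s$ forces that $\varphi$ holds in $W$. The formula $\varphi$ may mention $\R^*$.

\begin{lem}\label{l.decide}
A state $s$ decides every statement about $W$ whose parameters are ordinals and reals of $M$. Every set of ordinals in $W$ belongs to the model of some state in $\mathcal G$. The reals of $W$ are exactly those in $\R^*$, and $\omega_1^W=\kappa$.
\end{lem}

\begin{proof}
Suppose $s_1,s_2\leq s$ force opposite answers. By Lemma~\ref{l.copy} we may assume that they have mutually generic presentations. Then they are compatible by Lemma~\ref{l.amalg} with $k=\infty$, a contradiction.

A set of ordinals $X\in W$ is defined in $W$ by a formula $\varphi$ from $\R^*$, ordinals, and a real in $M$, for some $s\in\mathcal G$. So $X=\{\alpha:s\Vdash\varphi(\alpha)\}$, and this set is in $M$ by \eqref{e.omega}. Hence $W$ has no further reals, and $\kappa$ is uncountable in $W$. Every ordinal below $\kappa$ is countable in $W$, by Lemma~\ref{l.small} and density.
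\end{proof}

The next lemma says that a projective formula sees only the labels of low rank.

\begin{lem}\label{l.transfer}
If $k<\omega$ and $s'\leq_k s$, then $s$ and $s'$ force the same $\Sigma^1_{k+2}$ statements with parameters in $M$.
\end{lem}

\begin{proof}
For $k=0$ this is Shoenfield absoluteness. Assume the lemma for $k$. By Lemma~\ref{l.decide} it then holds for $\Pi^1_{k+2}$ statements as well.

Let $s_1,s_2\leq_{k+1}s$, and suppose $s_2\Vdash\exists x\,\psi(x)$, where $\psi$ is $\Pi^1_{k+2}$ with parameters in $M$. We show that $s_1\Vdash\exists x\,\psi(x)$. Taking $s_1=s$ or $s_2=s$ then gives the lemma for $k+1$.

After extending $s_2$, we may assume that $s_2\Vdash\psi(x)$ for some $x\in M_2$. By Lemma~\ref{l.copy} we may keep this property and assume that $M_1$ and $M_2$ have mutually generic presentations. Lemma~\ref{l.amalg} gives $s_3\leq s_1$ with $s_3\leq_k s_2$. By induction $s_3\Vdash\psi(x)$. Since $s_1$ decides $\exists x\,\psi(x)$, it forces this statement.
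\end{proof}

\section{Dependent Choice}

\begin{lem}\label{l.dc}
$W\models\DC$.
\end{lem}

\begin{proof}
Since $W\models V=L(\R)$, it suffices to treat a total binary relation $R\in W$ on the reals and a starting point $y_0$. Let $s_0$ be any state which forces that $R$ is total and whose model contains $y_0$ and the real parameter of $R$. We find an extension of $s_0$ which forces that there is an $R$-path from $y_0$.

For a state $s\leq s_0$ and a real $y\in M$, call $(s',y')$ a \emph{successor} of $(s,y)$ if $s'\leq s$, $y'\in M'$ and $s'\Vdash y\mathrel Ry'$. Successors exist in $\Omega$. By Lemma~\ref{l.present}(c) and Fact~\ref{f.forcing}(b), every condition of $P\times\Col(\omega,{<}\kappa)$ belongs to a generic over $M$ whose extension contains a successor. By \eqref{e.omega}, such an extension recognizes successors. Hence \emph{every} $P\times\Col(\omega,{<}\kappa)$-generic extension of $M$ in $\Omega$ contains one.

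Let $(G,g)$ be $P\times\Col(\omega,{<}\kappa)$-generic over $M_0$. Using Lemma~\ref{l.product}(a), split it into pairs $(G_k,g_k)$ for $k<\omega$. Do this so that both $(G_k,g_k)$ and the tail $(G_{\geq k},g_{\geq k})$ are generic for copies of the same forcing over $M_0[G_{<k},g_{<k}]$. Recursively let $(s_{k+1},y_{k+1})$ be the first successor of $(s_k,y_k)$ in the canonical well-order of $L[s_k,G_k,g_k]$. This is possible because $M_k\subseteq M_0[G_{<k},g_{<k}]$.

Let the real $x$ code $\langle s_k,y_k:k<\omega\rangle$. Put $M_\omega=L[x]$ and $E_\omega=\bigcup_kE_k$. The first $k$ steps of the recursion belong to $M_k$, and the remaining steps can be carried out in $M_k[G_{\geq k},g_{\geq k}]$. So $x$ lies in this model. Since $\kappa$ is regular in $M_k[G_{\geq k}]$, the L\'evy collapse has the $\kappa$-chain condition there, and only a bounded part of $g_{\geq k}$ is needed for $x$. Thus $M_\omega$ has a presentation over $M_k$ with first coordinate $G_{\geq k}$.

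Every node of $E_\omega\setminus E_k$ is free over $M_k$. So the nodes in $M_k$ keep their labels, and $(M_\omega,E_\omega)$ satisfies (S1) and (S2).

For (S3), let $C\in M_\omega$ be an area. The areas of $G$ are distinct, so there is $k$ such that $C$ is not an area of $G_{\geq k}$. By Lemma~\ref{l.K}, either $K_{M_\omega}(C)=\emptyset$, or $C\in M_k$ and $K_{M_\omega}(C)\subseteq K_{M_k}(C)$.

Hence $(M_\omega,E_\omega)$ is a state below all $s_k$. It forces that $\langle y_k:k<\omega\rangle$ is an $R$-path.
\end{proof}

\section{The Irregular Sets Are Projective}

A node $t\in\R^*$ receives the same label from all states in $\mathcal G$ whose models contain it. We call it \emph{true} or \emph{false} accordingly. Let
\[
A_e=\{r\in\R^*:(e,1,r)\text{ is true}\}.
\]
By (S1), the complement of $A_e$ is $\{r\in\R^*:(e,0,r)\text{ is true}\}$. Define
\[
\Phi_0(t)\iff\exists u\,\Code(u,t),\qquad
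\Phi_{k+1}(t)\iff\exists z\,\neg\Phi_k(t^\frown z).
\]
The formula $\Phi_k$ is $\Sigma^1_{k+3}$ and has no parameters.

\begin{lem}\label{l.define}
A node $t\in\R^*$ of rank $k$ is true if and only if $W\models\Phi_k(t)$. Hence in $W$ the set $A_0$ is $\Delta^1_{n+1}$, and for $m<\infty$ the set $A_1$ is $\Delta^1_{m+1}$.
\end{lem}

\begin{proof}
Let $s$ be a state and let $t\in M$ be an $E$-true leaf. For $u$ as in Lemma~\ref{l.addcode}, the pair $(M[u],E)$ is a state below $s$, by that lemma and Lemma~\ref{l.K}(a). By density and Shoenfield absoluteness, every true leaf satisfies $\Phi_0$ in $W$.

Conversely, suppose $W\models\Code(u,t)$, and take $s\in\mathcal G$ with $u,t\in M$. By Lemma~\ref{l.code}(a) there is an area $C\in M$ with $\hat t\subseteq K_M(C)$. By (S3) there is a true leaf $t'$ with $\hat t\subseteq\widehat{t'}$. This implies $t=t'$.

For the induction step it suffices to show that a node of positive rank is true if and only if it has a false child. One direction is (S2). For the other, let $s$ be a state and let $t\in M$ be $E$-true of positive rank. Since $E$ is countable in $M$, there is an $E$-true leaf in $M$. Apply Lemma~\ref{l.addcode} to this leaf to obtain $u$. The node $t^\frown u$ is free over $M$, and it has no child in $E$. So $(M[u],E\cup\{t^\frown u\})$ is a state below $s$ in which $t$ has a false child. Now use density.

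The roots $(e,v,r)$ have rank $\ell_e$. So $A_e$ and its complement are both $\Sigma^1_{\ell_e+3}$.
\end{proof}

\begin{lem}\label{l.irregular}
In $W$, both $A_0$ and its complement meet $[T]$ for every superperfect tree $T$. If $m<\infty$, both $A_1$ and its complement meet $[T]$ for every perfect tree $T$.
\end{lem}

\begin{proof}
Let $s$ be a state with $T\in M$, and let $r$ be generic over $M$ for the forcing whose conditions are the elements of $T$. If $T$ is perfect, then $r\notin M$. If $T$ is superperfect, then $r$ is unbounded over $M$. So the roots $(e,v,r)$ are free over $M$ for the relevant $e$.

These roots have no children in $E$, and $M[r]$ has no new areas. Hence both $s[r]$ and $(M[r],E\cup\{(e,0,r),(e,1,r)\})$ are states below $s$. The first puts $r$ outside $A_e$ and the second puts it inside. Now use density.
\end{proof}

Miller, Laver and Mathias trees are superperfect, and every nonmeager set with the Baire property contains the branches of a superperfect tree. So $A_0$ has none of the four properties in Theorem~\ref{t.main2}(1). The set $A_1$ is a Bernstein set, so it is not Lebesgue, Sacks or Silver measurable.

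\section{Regularity}

Let $X\in W$ be a set of reals, defined by a formula $\varphi$ whose real parameter lies in $M$, where $s=(M,E)\in\mathcal G$. By \eqref{e.omega} there is a formula $\psi$ with parameters in $M$ such that, for all $y$ small over $M$,
\[
M[y]\models\psi(y)\iff s[y]\Vdash\varphi(y).
\]

\begin{lem}\label{l.regular}
Let $y\in\R^*$ be small over $M$. Then $y\in X\Leftrightarrow M[y]\models\psi(y)$ in each of the following cases:
\begin{enumerate}[(a)]
\item $\varphi$ is $\Sigma^1_n$;
\item $M[y]$ has no real unbounded over $M$, and either $\varphi$ is $\Sigma^1_m$ or $m=\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $s_1\leq s$ in $\mathcal G$ with $y\in M_1$. By Lemma~\ref{l.decide}, $y\in X$ if and only if $s_1\Vdash\varphi(y)$. By Lemma~\ref{l.small}, $s_1\leq_{n-2}s[y]$, and in case (b) also $s_1\leq_{m-2}s[y]$. So $s_1$ and $s[y]$ decide $\varphi(y)$ in the same way. This follows from Lemma~\ref{l.transfer}, except in case (b) with $m=\infty$, where $s_1\leq s[y]$ and it follows from Lemma~\ref{l.decide}.
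\end{proof}

\begin{proof}[Proof of Theorems~\ref{t.main2} and~\ref{t.main}]
The cardinal $\kappa=\omega_1^W$ is inaccessible in $M$, so Fact~\ref{f.reg} applies to $M$ in $W$.

Suppose $X$ is $\bS^1_n$. By Lemma~\ref{l.regular}(a) for Cohen reals, $X$ has the Baire property. Let $\mathbb T$ be Miller, Laver or Mathias forcing, and let $T\in\mathbb T^W$. We may choose $s$ so that $T\in M$. In $M$, extend $T$ to a condition which decides whether $M[\dot y]\models\psi(\dot y)$, where $\dot y$ names the generic real. Fact~\ref{f.reg}(b) and Lemma~\ref{l.regular}(a) then give a subtree whose branches are all in $X$ or all outside $X$.

Suppose $X$ is $\bS^1_m$, or that $m=\infty$ and $X$ is arbitrary. The same arguments with Lemma~\ref{l.regular}(b), applied to random, Sacks and Silver reals, show that $X$ is Lebesgue, Sacks and Silver measurable.

Together with Lemmas~\ref{l.dc}, \ref{l.define} and \ref{l.irregular}, this shows that $W$ is a model of $\ZF+\DC$ which satisfies (1) and (2) of Theorem~\ref{t.main2}. If $m=\infty$, then every set of reals in $W$ is Lebesgue, Sacks and Silver measurable.

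Finally, force over $W$ with $\Col(\omega_1,\R^*)$. The extension satisfies $\ZFC$. By $\DC$ it has no new $\omega$-sequences of ordinals, and in particular no new reals. So (1) and (2) persist. Since the forcing is homogeneous, every set of reals which is definable in the extension from an $\omega$-sequence of ordinals belongs to $W$. This gives (3). Theorem~\ref{t.main} is contained in the case $m=\infty$.
\end{proof}

\end{document}
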